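\documentclass[a4paper]{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rHS}{\rho_{\mathrm{HS}}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\I}{Id}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof of the Strong Stability Criterion\\
for Equations with Distributed Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chitour, Gon\c{c}alves Netto, and Mazanti proved that a generalized
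Hale--Silkowski condition characterizes strong stability with uniform rate,
local or global, of linear functional equations with distributed delays. We give
a short proof of their theorem, based on the maximum modulus principle and
Hurwitz's theorem in one complex variable. It uses one explicit sequence of
commensurate perturbations of the delays, does not rely on the classical
Hale--Silkowski criterion, and yields the optimal uniform rate. With an
additional Banach algebra argument, we also remove the uniformity of the rate
from the statement, as conjectured by those authors.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the effect of errors in the delays on the system
\begin{equation}\label{sys:general}
\Sigma_\mu\colon\quad x(t)=\int_{-1}^0 d\mu(\theta)\,x(t+\theta),\qquad t\geq 0,
\end{equation}
in which $x(t)\in\R^d$ and $\mu$ is a $d\times d$ matrix of finite signed Borel
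measures on $[-1,0]$. Equivalently, $d\mu=dM$ for a normalized matrix-valued
function $M$ of bounded variation. Such systems arise in the stability theory of
neutral equations, for which we refer to \cite{Hale1977,HaleLunel}.

When $\mu$ consists of finitely many atoms, \eqref{sys:general} is a difference
equation $x(t)=\sum_k A_kx(t-\tau_k)$, and arbitrarily small changes of the
$\tau_k$ may destroy its exponential stability. The Hale--Silkowski criterion
\cite{Silkowski,AvellarHale,HaleLunel} says that stability holds for all nearby
delays, or equivalently for all delays, exactly when every matrix
$\sum_k e^{i\theta_k}A_k$, with $\theta_k\in\R$, has spectral radius less than
one.

For general $\mu$, the papers \cite{GCM,CGM} model an error in the delays by a
Borel map $\varphi\colon[-1,0]\to[-1,0]$, which turns \eqref{sys:general} into
\begin{equation}\label{sys:perturbed}
x(t)=\int_{-1}^0 d\mu(\theta)\,x(t+\varphi(\theta)).
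\end{equation}
The scalar case is settled in \cite{GCM}. In any dimension, Chitour,
Gon\c{c}alves Netto, and Mazanti \cite{CGM} introduced the quantity
\begin{equation}\label{eq:rhoHS}
\rHS(\mu)=\sup\left\{\rho\left(\int_{-1}^0 e^{i\xi(\theta)}\,d\mu(\theta)\right)
:\ \xi\colon[-1,0]\to\R\text{ Borel}\right\},
\end{equation}
where $\rho$ is the spectral radius. Their main theorem
\cite[Theorem~4.9]{CGM} states that $\rHS(\mu)<1$ is equivalent to the
exponential stability of \eqref{sys:perturbed} at a rate independent of
$\varphi$, either for all admissible $\varphi$ or only for those near the
identity.

Their proof, the only one we know of, has three parts. A maximum principle for
the spectral radius on polydisks is derived from a uniform version of Gelfand's
formula and then extended to measures by approximation. A uniform continuity
argument provides a vertical strip without characteristic roots. Finally,
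necessity is reduced, through rationally independent delays, to the classical
Hale--Silkowski criterion, together with the theorem that the spectrum
determines the growth of solutions when $\mu$ has no singular part
\cite[Chapter~12]{Hale1977}.

We give a direct proof which needs neither of these two classical theorems, nor
any lemma of \cite{CGM}. A M\"obius transformation in a single variable gives
\begin{equation}\label{eq:key}
\rho\left(\int_{-1}^0 f\,d\mu\right)\leq\rHS(\mu)\,\norm{f}_\infty
\end{equation}
for every bounded Borel function $f$, and sufficiency follows in one line. For
necessity, we write the perturbed delay with two digits in base $n$. The first
digit approximates the delay, and the second one prescribes the phase seen at
the frequency $2\pi n$. The resulting delays are commensurate, so the perturbed
system is a matrix recurrence, and Hurwitz's theorem lets $n$ tend to infinity.
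The argument also shows that the best uniform decay rate is $-\ln\rHS(\mu)$.

Several ideas are borrowed. Inequality \eqref{eq:key} is the homogeneous form of
\cite[Proposition~4.13]{CGM}. Our proof of it uses the device from Harris's
proof of the Russo--Dye theorem \cite{Harris}, and reproves the matrix case of
Vesentini's maximum principle for the spectral radius \cite{Vesentini}. That a
small delay acts as an arbitrary phase at high frequency is a familiar source of
instability \cite{LRW}. Phases are produced by commensurate perturbations in
\cite{GM}, in the study of $H_\infty$ norms, and a choice of delays is combined
with Hurwitz's theorem in \cite{YWPT}, for differential equations with large
delays. Hurwitz's theorem is also applied to vertical translates of a
characteristic function, for another purpose, in \cite[Proposition~A.5]{CGM}.

Section~\ref{sec:prelim} fixes the definitions and treats commensurate delays,
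and Section~\ref{sec:strong} states and proves the main theorem. The remainder
is a complement on which that proof does not depend:
Section~\ref{sec:conjecture} proves \cite[Conjecture~4.6]{CGM}, according to
which the uniformity of the rate can be dropped, using an estimate established
in Appendix~\ref{sec:appendix}.

\section{Notations, definitions, and preliminary results}\label{sec:prelim}

\subsection{Notations}

By a \emph{matrix measure} we mean a $d\times d$ matrix of finite signed Borel
measures on $[-1,0]$. Integrals without bounds are over $[-1,0]$, and
$\norm{\cdot}_\infty$ is the supremum norm on that interval. We write $\I$ for
the identity matrix, $\id$ for the identity map, and $\delta_\theta$ for the
Dirac mass at $\theta$, and we agree that $\sup\emptyset=\ln0=-\infty$. Let
$\mathfrak U$ be the set of Borel functions $u\colon[-1,0]\to\C$ with
$\abs{u}\equiv1$, so that
$\rHS(\mu)=\sup_{u\in\mathfrak U}\rho(\int u\,d\mu)$.

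We use Hurwitz's theorem in the following form: on a connected open subset of
$\C$, a locally uniform limit of holomorphic functions without zeros either has
no zeros or vanishes identically.

\subsection{Exponential rate and spectral abscissa}

A \emph{solution} of $\Sigma_\mu$ is a continuous function
$x\colon[-1,+\infty)\to\R^d$ satisfying \eqref{sys:general}, and we put
$x_t(\theta)=x(t+\theta)$ for $\theta\in[-1,0]$. Let $\mathcal W$ be the class
of matrix measures such that $\I-\mu(\{0\})$ is invertible. On this class, the
initial value problem is well posed \cite{GCM}. The next notions are those of
\cite{CGM}.

\begin{definition}
The \emph{characteristic function} and the \emph{spectral abscissa} of a matrix
measure $\mu$ are
\[
\Delta_\mu(s)=\det\left(\I-\int e^{s\theta}\,d\mu(\theta)\right),\qquad
S_\mu=\sup\{\Re s:\Delta_\mu(s)=0\}.
\]
For $\mu\in\mathcal W$, the \emph{exponential rate} $\omega_\mu$ is the infimum
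of the $a\in\R$ for which there is $K>0$ such that
$\norm{x_t}_\infty\leq Ke^{at}\norm{x_0}_\infty$ for all solutions $x$ and all
$t\geq0$. We set $\mathcal G=\{\mu\in\mathcal W:S_\mu=\omega_\mu\}$.
\end{definition}

A root $s$ of $\Delta_\mu$ yields a vector $v\neq0$ such that the real and
imaginary parts of $e^{st}v$ are solutions. Hence $S_\mu\leq\omega_\mu$ for all
$\mu\in\mathcal W$. The main proof needs the reverse inequality only in the
following well-known elementary case.

\begin{lemma}\label{lem:commensurate}
Every matrix measure of the form $\nu=\sum_{k=1}^mA_k\delta_{-k/m}$ belongs to
$\mathcal G$.
\end{lemma}

\begin{proof}
Since $\nu(\{0\})=0$, we have $\nu\in\mathcal W$. Consider the companion map
\[
C(v_1,\dotsc,v_m)=(A_1v_1+\dotsb+A_mv_m,\ v_1,\dotsc,v_{m-1}).
\]
If $x$ is a solution, then
$X(t)=\bigl(x(t),x(t-\frac1m),\dotsc,x(t-\frac{m-1}m)\bigr)$ satisfies
$X(t)=CX(t-\frac1m)$ for $t\geq0$. Thus $X(t)=C^jX(t-\frac jm)$ with
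$j=\lceil mt\rceil$, and the components of $X(t-\frac jm)$ are values of $x_0$.
As $\norm{C^j}=O(r^j)$ for every $r>\rho(C)$, we get
$\omega_\nu\leq m\ln\rho(C)$.

An eigenvector of $C$ for a nonzero eigenvalue $\lambda=e^{s/m}$ has the form
$(v,\lambda^{-1}v,\dotsc,\lambda^{1-m}v)$ with
$v=\sum_k\lambda^{-k}A_kv\neq0$, so $\Delta_\nu(s)=0$. Therefore
$m\ln\rho(C)\leq S_\nu\leq\omega_\nu$.
\end{proof}

\section{Strong stability with uniform rate}\label{sec:strong}

\subsection{Statement of the main result}

Fix a matrix measure $\mu$, and let $\mathbf B$ be the set of Borel maps from
$[-1,0]$ to itself. For $\varphi\in\mathbf B$, System~\eqref{sys:perturbed} is
$\Sigma_{\varphi_*\mu}$, where $\varphi_*\mu$ is the pushforward of $\mu$, and
\[
\Delta_{\varphi_*\mu}(s)=\det\left(\I-\int e^{s\varphi}\,d\mu\right).
\]
We call $\varphi\in\mathbf B$ \emph{admissible} if $\varphi_*\mu\in\mathcal G$.

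\begin{definition}[{\cite[Definitions~4.5 and~4.8]{CGM}}]\label{def:strong}
System $\Sigma_\mu$ is \emph{strongly stable} if $\omega_{\varphi_*\mu}<0$ for
every admissible $\varphi$. It is \emph{strongly stable with uniform rate} if
there is $\alpha>0$ such that $\omega_{\varphi_*\mu}\leq-\alpha$ for every
admissible $\varphi$. Each property is said to hold \emph{locally} if, for some
$\epsilon>0$, it holds when only the admissible $\varphi$ with
$\norm{\varphi-\id}_\infty<\epsilon$ are considered.
\end{definition}

The equivalence below is \cite[Theorem~4.9]{CGM}. It is stated there for
$\mu\in\mathcal G$, an assumption that we shall not need.

\begin{theorem}\label{thm:main}
For every matrix measure $\mu$, the following are equivalent.
\begin{enumerate}
\item $\rHS(\mu)<1$.
\item $\Sigma_\mu$ is strongly stable with uniform rate.
\item $\Sigma_\mu$ is locally strongly stable with uniform rate.
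\end{enumerate}
\end{theorem}

\subsection{A maximum principle for \texorpdfstring{$\rHS$}{rhoHS}}

\begin{lemma}\label{lem:max}
Let $\mu$ be a matrix measure and $f\colon[-1,0]\to\C$ be a Borel function with
$\abs f\leq1$. Then $\rho(\int f\,d\mu)\leq\rho(\int u\,d\mu)$ for some
$u\in\mathfrak U$. In particular, by homogeneity, \eqref{eq:key} holds for every
bounded Borel function.
\end{lemma}

\begin{proof}
For $\abs z\leq1$, put
\[
f_z=\frac{f+z}{1+z\bar f}\ \text{ on }\{\abs f<1\},\qquad
f_z=f\ \text{ on }\{\abs f=1\},\qquad F(z)=\int f_z\,d\mu.
\]
For each $\theta$, the map $z\mapsto f_z(\theta)$ is an automorphism of the disk
or a unimodular constant. Thus $\abs{f_z}\leq1$, $f_0=f$, and
$f_z\in\mathfrak U$ when $\abs z=1$. By dominated convergence, $F$ is continuous
on the closed disk and holomorphic inside. It suffices to show that
$\rho(F(0))\leq r:=\max_{\abs z=1}\rho(F(z))$.

For $k\geq1$, the bound $\abs{\tr(F(z)^k)}\leq d\,r^k$ holds on the unit circle,
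hence at $z=0$ by the maximum modulus principle. The series
$\sum_{k\geq0}\tr(F(0)^k)w^k$ therefore converges for $r\abs w<1$. Near $w=0$
its sum is $\sum_{j=1}^d(1-\lambda_jw)^{-1}$, where the $\lambda_j$ are the
eigenvalues of $F(0)$. This rational function has a pole at $1/\lambda_j$
whenever $\lambda_j\neq0$, so $\abs{\lambda_j}\leq r$ for all $j$.
\end{proof}

\subsection{Characteristic functions at high frequency}

\begin{lemma}\label{lem:necessity}
Let $\alpha\geq0$ and $\epsilon>0$. Suppose that
$\omega_{\varphi_*\mu}\leq-\alpha$ for every admissible $\varphi$ with
$\norm{\varphi-\id}_\infty<\epsilon$. Then $\rHS(\mu)\leq e^{-\alpha h}$ for
every $h\in(0,1]$ with $h<\epsilon$.
\end{lemma}

\begin{proof}
Set $\psi(\theta)=\min\{\theta,-h\}$ and, for $u\in\mathfrak U$,
\[
P_u(s)=\int e^{s\psi}u\,d\mu.
\]
Since $\psi\leq-h$, we have $P_u(s)\to0$ as $s\to+\infty$ along the real axis.

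Write $u=e^{2\pi i\xi}$ with $\xi\colon[-1,0]\to[0,1)$ Borel, and define
\begin{equation}\label{eq:digits}
\varphi_n=\frac{\floor{n\psi}}{n}+\frac{\floor{n\xi}}{n^2},\qquad n\geq1.
\end{equation}
As $-n\leq\floor{n\psi}\leq-1$ and $0\leq\floor{n\xi}\leq n-1$, the values of
$\varphi_n$ are integer multiples of $n^{-2}$ lying in $[-1,0)$. So $\varphi_n$
is admissible by Lemma~\ref{lem:commensurate}. Moreover,
$\norm{\varphi_n-\psi}_\infty\leq1/n$, so that
$\norm{\varphi_n-\id}_\infty\leq h+1/n<\epsilon$ for large $n$. For such $n$,
the function $\Delta_{(\varphi_n)_*\mu}$ has no zeros in the half-plane
$\Re s>-\alpha$. Now
\[
e^{(s+2\pi in)\varphi_n}=e^{s\varphi_n}\,e^{2\pi i\floor{n\xi}/n}
\longrightarrow e^{s\psi}u,
\]
uniformly for $\theta\in[-1,0]$ and $s$ in a compact set, and hence
\[
\Delta_{(\varphi_n)_*\mu}(s+2\pi in)\longrightarrow\det(\I-P_u(s))
\]
locally uniformly in $s$. The limit tends to $1$ as $s\to+\infty$, so by
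Hurwitz's theorem it has no zeros in $\Re s>-\alpha$.

Applying this to $\bar\lambda u$ for every constant $\lambda$ with
$\abs\lambda=1$, we see that $P_u(s)$ has no eigenvalue of modulus one when
$\Re s>-\alpha$. On the real axis, the continuous function
$s\mapsto\rho(P_u(s))$ thus omits the value $1$ on $(-\alpha,+\infty)$ and tends
to $0$ at $+\infty$. Consequently, $\rho(P_u(-\alpha))\leq1$.

Since $u$ is arbitrary, the matrix measure $d\nu=e^{-\alpha\psi}d\mu$ satisfies
$\rHS(\nu)\leq1$. Inequality \eqref{eq:key} for $\nu$ gives, for every
$u\in\mathfrak U$,
\[
\rho\left(\int u\,d\mu\right)=\rho\left(\int e^{\alpha\psi}u\,d\nu\right)
\leq\norm{e^{\alpha\psi}}_\infty=e^{-\alpha h}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and the optimal rate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume 1. If $\varphi\in\mathbf B$ and $\Delta_{\varphi_*\mu}(s)=0$, then
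\eqref{eq:key} gives
\[
1\leq\rho\left(\int e^{s\varphi}\,d\mu\right)
\leq\rHS(\mu)\max\{1,e^{-\Re s}\},
\]
which forces $\Re s\leq\ln\rHS(\mu)$. Hence
$\omega_{\varphi_*\mu}=S_{\varphi_*\mu}\leq\ln\rHS(\mu)<0$ for every admissible
$\varphi$, and 2 holds. Trivially 2 implies 3, and 3 implies 1 by
Lemma~\ref{lem:necessity} with $\alpha>0$.
\end{proof}

\begin{remark}
If $\rHS(\mu)<1$, then
\[
\sup\{\omega_{\varphi_*\mu}:\varphi\text{ admissible}\}=\ln\rHS(\mu).
\]
We have just proved the inequality $\leq$. Conversely, if the supremum is at
most $-\alpha<0$, then Lemma~\ref{lem:necessity} with $\epsilon=2$ and $h=1$
gives $\ln\rHS(\mu)\leq-\alpha$.
\end{remark}

\section{Strong stability without uniform rate}\label{sec:conjecture}

It is shown in \cite{CGM} that local strong stability implies $\rHS(\mu)\leq1$,
and the borderline case $\rHS(\mu)=1$ is left open. We settle it by leaving the
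second digit in \eqref{eq:digits} unrounded, which places a root exactly on the
imaginary axis. The perturbed measure may then have a singular part, and its
membership in $\mathcal G$ will come from Lemma~\ref{lem:time} in
Appendix~\ref{sec:appendix}. The result is \cite[Conjecture~4.6]{CGM}.

\begin{theorem}\label{thm:conjecture}
For every matrix measure $\mu$, both strong stability and local strong stability
of $\Sigma_\mu$ are equivalent to $\rHS(\mu)<1$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to deduce $\rHS(\mu)<1$ from local strong
stability. Let $\epsilon$ be as in Definition~\ref{def:strong}.
Lemma~\ref{lem:necessity} with $\alpha=0$ gives $\rHS(\mu)\leq1$. Suppose that
$\rHS(\mu)=1$.

Let $\sigma=\sum_{j,k}\abs{\mu_{jk}}$. The map $f\mapsto\rho(\int f\,d\mu)$ is
weak-$*$ continuous on the closed unit ball of $L^\infty(\sigma)$, so it attains
its maximum by the Banach--Alaoglu theorem (compare
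\cite[Proposition~4.14]{CGM}). By Lemma~\ref{lem:max}, the maximum is also
attained at some $u\in\mathfrak U$, and therefore equals $1$. After multiplying
$u$ by a unimodular constant, we may assume that $1$ is an eigenvalue of
$\int u\,d\mu$.

Write $u=e^{2\pi i\xi}$ with $\xi\colon[-1,0]\to[0,1)$ Borel. Choose $h\in(0,1]$
with $2h<\epsilon$ and an integer $n>1/h$, and set
\[
\psi(\theta)=\min\{\theta,-h\},\qquad\varphi=\frac{\floor{n\psi}+\xi}{n}.
\]
Then $-1\leq\varphi\leq-h+1/n<0$ and $\norm{\varphi-\id}_\infty<\epsilon$. Since
$e^{2\pi in\varphi}=u$, we have $\Delta_{\varphi_*\mu}(2\pi in)=0$. On the other
hand, Lemma~\ref{lem:time} applies with every $a>0$. Thus
$\varphi_*\mu\in\mathcal W$ and
\[
0\leq S_{\varphi_*\mu}\leq\omega_{\varphi_*\mu}\leq0.
\]
So $\varphi$ is admissible and $\omega_{\varphi_*\mu}=0$, contrary to local
strong stability.
\end{proof}

\begin{remark}
Theorems~\ref{thm:main} and~\ref{thm:conjecture} remain true if admissibility is
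defined with $\mathcal W$ in place of $\mathcal G$, which is the convention of
\cite{GCM}. Since $\mathcal G\subset\mathcal W$, each modified property still
implies $\rHS(\mu)<1$. Conversely, if $\rHS(\mu)<1$, then Lemma~\ref{lem:time},
applied with all $a\in(\ln\rHS(\mu),0)$, shows that $\varphi_*\mu\in\mathcal W$
and $\omega_{\varphi_*\mu}\leq\ln\rHS(\mu)$ for every $\varphi\in\mathbf B$.
\end{remark}

\appendix

\section{Appendix: an estimate in the time domain}\label{sec:appendix}

This appendix serves only Section~\ref{sec:conjecture}. We use two standard
facts on commutative unital complex Banach algebras \cite[Chapter~11]{Rudin}:
every character (nonzero multiplicative linear functional) has norm one, and an
element on which no character vanishes is invertible. The representation of
characters of a measure algebra by bounded functions, reproved below in the form
we need, goes back to \v{S}re\u{\i}der \cite{Sreider}.

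\begin{lemma}\label{lem:time}
Let $\mu$ be a matrix measure, $\varphi\in\mathbf B$, and $a\in\R$. If
$\rHS(\mu)\norm{e^{a\varphi}}_\infty<1$, then $\varphi_*\mu\in\mathcal W$ and
$\omega_{\varphi_*\mu}\leq a$.
\end{lemma}

\begin{proof}
Let $\nu=\varphi_*(e^{a\varphi}\mu)$. By \eqref{eq:key}, every Borel function
$f$ with $\abs f\leq1$ satisfies
\begin{equation}\label{eq:small}
\rho\left(\int f\,d\nu\right)
=\rho\left(\int(f\circ\varphi)\,e^{a\varphi}\,d\mu\right)<1.
\end{equation}
Taking for $f$ the indicator function of $\{0\}$ and noting that
$\nu(\{0\})=\varphi_*\mu(\{0\})$, we get $\varphi_*\mu\in\mathcal W$.

Let $\mathcal A$ be the commutative Banach algebra of finite complex Borel
measures on $(-\infty,0]$, with convolution and the total variation norm. Let
$\chi$ be a character of $\mathcal A$ and $\sigma=\sum_{j,k}\abs{\nu_{jk}}$. The
functional $g\mapsto\chi(g\sigma)$ has norm at most one on $L^1(\sigma)$, so it
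is given by integration against a Borel function $f$ with $\abs f\leq1$. In
particular, $\chi(\nu_{jk})=\int f\,d\nu_{jk}$. Computing the first determinant
below in $\mathcal A$, we obtain from \eqref{eq:small} that
\[
\chi\bigl(\det(\delta_0\I-\nu)\bigr)=\det\left(\I-\int f\,d\nu\right)\neq0.
\]
Hence $\det(\delta_0\I-\nu)$ is invertible in $\mathcal A$ and, by Cramer's
rule, $\delta_0\I-\nu$ has an inverse $R$ with entries in $\mathcal A$.

Matrices $\kappa$ over $\mathcal A$ act on the locally bounded Borel functions
$v\colon\R\to\C^d$ vanishing on $(-\infty,0)$ by
$(\kappa v)(t)=\int_{(-\infty,0]}d\kappa(\theta)\,v(t+\theta)$, and
$(\kappa*\kappa')v=\kappa(\kappa'v)$ by Fubini's theorem. Let $x$ solve
\eqref{sys:perturbed}, so that $y(t)=e^{-at}x(t)$ solves $\Sigma_\nu$. Let $v$
be equal to $y$ on $[0,+\infty)$ and to zero elsewhere, and put
$b=(\delta_0\I-\nu)v$. For $t\geq0$,
\[
b(t)=\int_{\{\theta\in[-1,0]\,:\,t+\theta<0\}}d\nu(\theta)\,y(t+\theta),
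\]
which involves only values of $y_0$. As $\nu$ and $R$ have finite variation,
$b$ and $v=Rb$ are bounded by multiples of $\norm{y_0}_\infty$, with constants
independent of $x$. Hence there is $K$ such that
$\abs{x(t)}\leq Ke^{at}\norm{x_0}_\infty$ for all solutions $x$ and all
$t\geq-1$, and $\omega_{\varphi_*\mu}\leq a$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AvellarHale}
C.~E. Avellar and J.~K. Hale.
On the zeros of exponential polynomials.
\emph{J. Math. Anal. Appl.}, 73:434--452, 1980.

\bibitem{CGM}
Y.~Chitour, F.~Gon\c{c}alves Netto, and G.~Mazanti.
Strong stability of linear functional equations with distributed delays.
arXiv:2510.25581, 2025.

\bibitem{GCM}
F.~Gon\c{c}alves Netto, Y.~Chitour, and G.~Mazanti.
Strong stability of linear delay-difference equations.
arXiv:2506.05002, 2025.

\bibitem{GM}
S.~Gumussoy and W.~Michiels.
On the sensitivity of the $H_\infty$ norm of systems described by delay
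differential algebraic equations.
arXiv:2003.04695.

\bibitem{Hale1977}
J.~K. Hale.
\emph{Theory of Functional Differential Equations}.
Springer, 1977.

\bibitem{HaleLunel}
J.~K. Hale and S.~M. Verduyn Lunel.
\emph{Introduction to Functional Differential Equations}.
Springer, 1993.

\bibitem{Harris}
L.~A. Harris.
Banach algebras with involution and M\"obius transformations.
\emph{J. Funct. Anal.}, 11:1--16, 1972.

\bibitem{LRW}
H.~Logemann, R.~Rebarber, and G.~Weiss.
Conditions for robustness and nonrobustness of the stability of feedback systems
with respect to small delays in the feedback loop.
\emph{SIAM J. Control Optim.}, 34(2):572--600, 1996.

\bibitem{Rudin}
W.~Rudin.
\emph{Functional Analysis}.
McGraw-Hill, second edition, 1991.

\bibitem{Silkowski}
R.~A. Silkowski.
\emph{Star-Shaped Regions of Stability in Hereditary Systems}.
PhD thesis, Brown University, 1976.

\bibitem{Sreider}
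Yu.~A. \v{S}re\u{\i}der.
The structure of maximal ideals in rings of measures with convolution.
\emph{Mat. Sbornik N.S.}, 27(69):297--318, 1950.

\bibitem{Vesentini}
E.~Vesentini.
On the subharmonicity of the spectral radius.
\emph{Boll. Un. Mat. Ital. (4)}, 1:427--429, 1968.

\bibitem{YWPT}
S.~Yanchuk, M.~Wolfrum, T.~Pereira, and D.~Turaev.
Absolute stability and absolute hyperbolicity in systems with discrete
time-delays.
arXiv:2103.11670, 2021.

\end{thebibliography}

\end{document}
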